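\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\grpd}{\rightrightarrows}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
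\DeclareMathOperator{\OutAut}{OutAut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\El}{El}

\title{Morita equivalence of arbitrary b-symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all b-symplectic manifolds up to Morita equivalence and determine their Picard groups, without any assumption of stability, compactness or orientability. The invariant is a diagram of three \'etale stacks, which we call a skeleton. Every skeleton comes from a b-symplectic manifold of dimension six, and no smaller dimension suffices. When the singular locus is compact, the skeleton reduces to a graph of groups with real characters, and we obtain a formula for the Picard group.
\end{abstract}

\section*{Introduction}
\subsection*{Background}

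A Poisson manifold $(M^{2n},\pi)$ is \emph{b-symplectic} (or log symplectic) if $\wedge^n\pi$ vanishes transversally. The zero set $Z$ is called the singular locus. It carries a canonical nowhere vanishing closed 1-form $\alpha$, whose kernel is the symplectic foliation of $Z$. Two such manifolds are Morita equivalent, in the sense of Xu \cite{Xu}, if their source 1-connected symplectic groupoids are related by a symplectic principal bibundle. The isomorphism classes of self-equivalences form the Picard group of Bursztyn and Weinstein \cite{BW}.

For closed oriented surfaces, the Morita classification is due to Bursztyn and Radko \cite{BR}, and the Picard group was found by Radko and Shlyakhtenko \cite{RS}. In higher dimensions, the strongest results we know are those of Villatoro (\cite[Chapter 4]{V1}, \cite{V2}). He solves both problems for \emph{stable} structures: $M$ is oriented, and each component of $Z$ has a standard neighborhood built from a symplectic mapping torus. His invariant is a decorated graph. Earlier, Gualtieri and Li \cite{GL} had used a graph of groups to list the Hausdorff integrations of a fixed $M$, when each component of $Z$ is compact and contains a compact leaf.

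Stability is a real restriction, even for compact $M$. It fails if $M$ is not orientable, or if $\alpha$ has incommensurable periods on a component of $Z$. Approximation by stable structures does not help, because the periods are Morita invariants. If $Z$ is not compact, its leaves may be parametrized by a non-Hausdorff space, and a graph of groups no longer determines the Morita class. Our purpose is to remove the hypothesis altogether.

\subsection*{Contents}

Let $\wh Z\to Z$ be the double cover given by the two local sides of $Z$. The \emph{skeleton} $\sk(M)$ is the diagram of stacks presented by
\[
\Mon(Z,\ker\alpha)\longleftarrow \Mon(\wh Z,\ker\alpha)\longrightarrow \Pi_1(M\setminus Z),
\]
together with $\alpha$. Here $\Mon$ is the monodromy groupoid of a foliation, and the right arrow pushes a leafwise path off $Z$. Abstract skeleta are introduced in Definition~\ref{def:skeleton}. Every symplectic groupoid over $M$ has one, whether or not its source fibers are connected. Our main result is the following.

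\begin{thmA}
Passing to skeleta is an equivalence from the bicategory of symplectic groupoids over b-symplectic manifolds and symplectic principal bibundles to the bicategory of skeleta and their equivalences. Moreover:
\begin{enumerate}
\item[(a)] two b-symplectic manifolds are Morita equivalent if and only if their skeleta are equivalent;
\item[(b)] $\Pic(M)$ is the group of isomorphism classes of self-equivalences of $\sk(M)$;
\item[(c)] every skeleton is equivalent to $\sk(M)$ for some b-symplectic $M$ of dimension six, and six cannot be lowered.
\end{enumerate}
\end{thmA}

We call $M$ \emph{complete} if $Z$ has a complete vector field on which $\alpha$ equals $1$. This holds if $M$ is stable or $Z$ is compact. In this case the skeleton amounts to a \emph{period graph} $\Gr$. It consists of the fundamental groups of the components of $Z$, $\wh Z$ and $M\setminus Z$, the maps between them, and the periods $\chi$ of $\alpha$.

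\begin{thmB}
Two complete b-symplectic manifolds are Morita equivalent if and only if their period graphs are isomorphic. If $E$ is the set of components of $Z$ and $C(\Gr)$ is the center of the period graph, there is an exact sequence
\[
1\longrightarrow \R^E/\chi(C(\Gr))\longrightarrow\Pic(M)\longrightarrow\OutAut(\Gr)\longrightarrow1 .
\]
\end{thmB}

Theorem~\ref{thm:complete} gives a presentation of $\Pic(M)$ which determines this extension. For stable $M$ it is another form of Villatoro's two theorems, which we do not use. Outside the stable case, $\chi(C(\Gr))$ can fail to be closed in $\R^E$, even when $M$ is compact.

The manifolds produced in (c) are not compact. We show that an obstruction beyond finiteness of the graph and its groups can prevent a compact realization. We do not determine exactly which skeleta come from compact manifolds.

The paper proceeds as follows:
\begin{itemize}
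\item Section~\ref{sec:local} fixes notation and finds the local form of a bibundle.
\item Section~\ref{sec:skeleton} constructs the skeleton of a groupoid and of a bibundle.
\item Section~\ref{sec:reconstruction} recovers a bibundle from its skeleton.
\item Section~\ref{sec:realization} realizes every skeleton and finishes the proof of Theorem A.
\item Section~\ref{sec:picard} proves Theorem B.
\item Section~\ref{sec:examples} contains examples and the obstruction for compact manifolds.
\end{itemize}

\section{b-Symplectic structures and their bibundles}\label{sec:local}
\subsection{Notation}

All manifolds are second countable. Spaces of objects are Hausdorff but, as in \cite{V1}, spaces of arrows and bibundles need not be. A $(\G_2,\G_1)$-bibundle $P$ has maps $\s\colon P\to M_1$ and $\t\colon P\to M_2$, and it is always principal on both sides. It is \emph{symplectic} if it carries a symplectic form $\Omega$ which is multiplicative for both actions. Covering spaces may be empty over some components of the base. We use the following standard facts.
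\begin{enumerate}
\item[(F1)] Each point of $Z$ lies in a \emph{Darboux box}. This is a chart $D=(-\epsilon,\epsilon)\times(\text{interval})\times(\text{ball})$, with coordinates $(x,y,w)$, in which $\omega:=\pi^{-1}=\frac{dx}{x}\wedge dy+\omega_0$, where $\omega_0$ is the standard form on the ball. The residue $\alpha=dy|_Z$ is independent of the chart \cite{GMP}.
\item[(F2)] Every b-symplectic manifold has a source 1-connected symplectic groupoid $\Sigma(M)$ \cite{De,CF}.
\item[(F3)] On a symplectic bibundle, $\t$ is Poisson, $\s$ is anti-Poisson, and $\ker d\s$ is the symplectic orthogonal of $\ker d\t$ \cite{Xu}.
\item[(F4)] Bibundles and their isomorphisms correspond to equivalences of the associated stacks and their 2-isomorphisms \cite{Bl,V1}.
\item[(F5)] A Lie groupoid with injective anchor is Morita equivalent to its restriction to a complete transversal, which is \'etale. If its source fibers are 1-connected, it is the monodromy groupoid of its foliation \cite{CM}.
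\end{enumerate}

Put $U=M\setminus Z$. Let $\wh M$ be $M$ cut along $Z$, a manifold with interior $U$ and boundary $\wh Z$. A Darboux box $D$ gives two contractible open sets $\wh D^\pm\subset\wh M$.

Let $\nu=TM|_Z/\operatorname{im}\pi^\sharp$ be the plane bundle normal to the leaves of $Z$. Its section $\partial_y$ is canonical, being tangent to $Z$ with $\alpha(\partial_y)=1$. The points of $\wh Z$ over $z$ correspond to the two components of $\nu_z\setminus\R\partial_y$, which we call \emph{sides}. A linear isomorphism $\nu_{z_1}\to\nu_{z_2}$ is \emph{admissible} if it preserves $\partial_y$. The admissible automorphisms of $\nu_z$ which preserve each side form a group $\Aff_z$, isomorphic to the connected affine group of the line.

\subsection{The local model}

\begin{definition}
A \emph{correspondence} from $M_1$ to $M_2$ is a symplectic manifold $(P,\Omega)$ of dimension $\dim M_1+\dim M_2$, with submersions $\s\colon P\to M_1$ and $\t\colon P\to M_2$, such that $\s^{-1}(Z_1)=\t^{-1}(Z_2)=:P_Z$ and
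\begin{equation}\label{eq:form}
\Omega=\t^*\omega_2-\s^*\omega_1\quad\text{on }P_U:=P\setminus P_Z .
\end{equation}
\end{definition}

\begin{example}[Affine model]
For Darboux boxes $D_1$ and $D_2$, let
\[
A(D_2,D_1)=\{(m_2,m_1,a,b)\in D_2\times D_1\times\R^2:\ x_2=e^ax_1,\ y_2=y_1+bx_1\}.
\]
The functions $(x_1,y_1,a,b,w_1,w_2)$ are coordinates, and \eqref{eq:form} becomes
\[
da\wedge dy_1+dx_1\wedge db+b\,da\wedge dx_1+x_1\,da\wedge db+\t^*\omega_0-\s^*\omega_0 .
\]
This form is symplectic everywhere, so $A(D_2,D_1)$ is a correspondence. The models are composed by
\begin{equation}\label{eq:product}
(m_3,m_2,a',b')\cdot(m_2,m_1,a,b)=(m_3,m_1,a+a',b+e^ab').
\end{equation}
\end{example}

\begin{lemma}\label{lem:cover}
A symplectic bibundle $P$ between symplectic groupoids over $M_1$ and $M_2$ is a correspondence, and $(\t,\s)\colon P_U\to U_2\times U_1$ is a covering map.
\end{lemma}
\begin{proof}
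By (F3), $\dim P=\dim M_1+\dim M_2$, and the dimension of $\ker d\s\cap\ker d\t$ at $p$ equals both the corank of $\pi_1$ at $\s(p)$ and the corank of $\pi_2$ at $\t(p)$. Hence $\s^{-1}(Z_1)=\t^{-1}(Z_2)$. On $P_U$, the map $(\t,\s)$ is a Poisson map to $U_2\times\overline{U_1}$ between symplectic manifolds of equal dimension. It is therefore a local symplectomorphism, which gives \eqref{eq:form}.

The anchor of $\G_i$ is invertible over $U_i$, so there is a homomorphism $\Pi_1(U_i)\to\G_i$. Thus $\Pi_1(U_2\times U_1)$ acts along the local diffeomorphism $(\t,\s)$, which makes it a covering.
\end{proof}

The coordinates $a,b$ below appear, for groupoids over the plane, in \cite{RS} and \cite[Chapter 4]{V1}.

\begin{lemma}\label{lem:local}
Let $P$ be a correspondence and $p\in P_Z$. Let $D_1$ and $D_2$ be Darboux boxes around $\s(p)$ and $\t(p)$. After changing the sign of $x_2$ and adding a constant to $y_2$ if necessary, there is a unique germ at $p$ of a smooth map $\kappa\colon P\to A(D_2,D_1)$ commuting with $\s$ and $\t$. It is a local symplectomorphism.
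\end{lemma}
\begin{proof}
Pull all coordinates back to $P$. Both $x_1$ and $x_2$ are defining functions of $P_Z$. After a change of sign, $x_2=e^ax_1$ near $p$ with $a$ smooth. By \eqref{eq:form},
\[
\Omega=\frac{dx_1}{x_1}\wedge d(y_2-y_1)+(\text{a smooth form}).
\]
Since $\Omega$ is smooth, $y_2-y_1$ is locally constant on $P_Z$. After a translation, $y_2=y_1+bx_1$ with $b$ smooth. This defines $\kappa$, and $a,b$ are unique by density of $P_U$. The map $\kappa$ preserves the symplectic forms on $P_U$, hence everywhere, and the dimensions agree.
\end{proof}

For $p\in P_Z$, define $\lambda_p\colon\nu_{\s(p)}\to\nu_{\t(p)}$ by $\lambda_p[d\s(v)]=[d\t(v)]$ for $v\in T_pP$. The lemma shows that this is well defined and admissible:
\[
\lambda_p(\partial_{x_1})=e^a\partial_{x_2}+b\,\partial_{y_2},\qquad\lambda_p(\partial_{y_1})=\partial_{y_2}.
\]
In particular, a point of the model over $Z_1$ is determined by $(\t,\s,\lambda)$. Differentiating the actions on a bibundle gives $\lambda_{gp}=\lambda_g\lambda_p$ and $\lambda_{pg}=\lambda_p\lambda_g$.

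\begin{lemma}\label{lem:aff}
Let $\G\grpd M$ be a symplectic groupoid, and let $\G_z^0$ be the identity component of the isotropy group at $z\in Z$. Then $\lambda\colon\G_z^0\to\Aff_z$ is an isomorphism, whose inverse depends smoothly on $z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}, $(a,b)$ are coordinates on $\G_z^0$ near the unit. So $\lambda$ is a covering homomorphism onto a simply connected group. The exponential map of $\Aff_z$ is a diffeomorphism, and the inverse of $\lambda$ is $\exp\circ(d\lambda)^{-1}\circ\log$.
\end{proof}

\section{Skeleta}\label{sec:skeleton}

\begin{definition}\label{def:skeleton}
A \emph{skeleton} is a diagram of differentiable stacks $\ZZ\longleftarrow\wh\ZZ\overset{j}{\longrightarrow}\U$ in which:
\begin{itemize}
\item $\ZZ$ is presented by an \'etale groupoid over a 1-manifold, and is equipped with a nowhere vanishing 1-form $\alpha$;
\item $\wh\ZZ\to\ZZ$ is a double cover;
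\item $\U$ is presented by a countable discrete groupoid.
\end{itemize}
An \emph{equivalence} of skeleta consists of equivalences of the three stacks, the first preserving $\alpha$, and 2-isomorphisms filling the two resulting squares. An \emph{isomorphism} between equivalences is a triple of 2-isomorphisms compatible with these fillings.
\end{definition}

\subsection{The skeleton of a bibundle}

For each $M$, use a partition of unity to choose a vector $\xi(\hat z)\in\nu_z$ in every side $\hat z$, depending smoothly on $\hat z$ and changing sign when the side is switched. Let $P$ be a symplectic $(\G_2,\G_1)$-bibundle. The constructions below apply in particular to $P=\G$.

\emph{The singular part.} Let
\[
Q_P=\{p\in P_Z:\ \lambda_p\text{ carries }\pm\xi\text{ to }\pm\xi\}.
\]
In the chart of Lemma~\ref{lem:local}, this condition expresses $a$ and $b$ as smooth functions on the convex set
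\[
C(D_2,D_1)=\{(z_2,z_1)\in (Z_2\cap D_2)\times(Z_1\cap D_1):\ y_2=y_1\}.
\]
So $Q_P$ is a submanifold, and $(\t,\s)$ identifies it locally with $C(D_2,D_1)$. Hence $\s$ and $\t$ are submersions from $Q_P$ to $Z_1$ and $Z_2$, and $\t^*\alpha_2=\s^*\alpha_1$.

By Lemma~\ref{lem:aff}, the orbit of $p\in P_Z$ under $(\G_2)^0_{\t(p)}$ meets $Q_P$ in exactly one point $\varrho(p)$, and $\varrho$ is smooth. The same lemma gives a bijection
\begin{equation}\label{eq:split}
(\varrho,\lambda)\colon P_Z\longrightarrow\{(q,\lambda):\ q\in Q_P,\ \lambda\colon\nu_{\s(q)}\to\nu_{\t(q)}\text{ admissible and acting on sides as }\lambda_q\}.
\end{equation}
Arrows and elements of $P$ intertwine the identity components of the isotropy groups. Therefore $\varrho(gp)=\varrho(g)\varrho(p)$ and $\varrho(pg)=\varrho(p)\varrho(g)$.

Since $\lambda$ is multiplicative, $\Q:=Q_\G$ is a Lie subgroupoid of $\G$ over $Z$, and $Q_P$ is a $(\Q_2,\Q_1)$-bibundle. The anchor of $\Q$ is injective with image $\ker\alpha$. The groupoid $\Q$ acts on $\wh Z$ through $\lambda$. We put $\wh\Q=\Q\ltimes\wh Z$ and $\wh Q_P=Q_P\times_{Z_1}\wh Z_1$. The latter is a $(\wh\Q_2,\wh\Q_1)$-bibundle.

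\emph{The open part.} Covering spaces of $U_2\times U_1$, and maps between them, extend uniquely over $\wh M_2\times\wh M_1$. Let $R_P$ be the extension of $P_U$. The multiplications extend as well. Thus $\RR:=R_\G$ is a groupoid over $\wh M$, and $R_P$ is an $(\RR_2,\RR_1)$-bibundle. Restricting to one point in each component shows that $\RR$ is equivalent to a countable discrete groupoid. To regard $\RR$ as a Lie groupoid without boundary, one may add an open collar to $\wh M$.

\emph{The attaching map.} Cut $P$ along $P_Z$ to obtain $\wh P$, with boundary $P_Z\times_{Z_1}\wh Z_1$. The map $(\t,\s)$ extends to $\wh P\to\wh M_2\times\wh M_1$. Each boundary point has small neighborhoods whose intersections with $P_U$ are connected. So the inclusion $P_U\subset R_P$ extends uniquely to a continuous lift
\[
j\colon\wh P\to R_P .
\]
This map is multiplicative, because it is so on a dense set and $R_P$ is Hausdorff. The fibers of the covering $R_P$ are discrete and the groups $\G_z^0$ are connected, so
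\begin{equation}\label{eq:j}
j(p,\hat z)=j(\varrho(p),\hat z)\qquad\text{for }(p,\hat z)\in\partial\wh P .
\end{equation}
We also write $j$ for the restriction to $\wh Q_P$.

\begin{definition}
The skeleton $\sk(\G)$ is the diagram presented by $\Q\leftarrow\wh\Q\to\RR$, with the form $\alpha$. It is a skeleton by (F5). We put $\sk(M)=\sk(\Sigma(M))$.
\end{definition}

By (F4), an equivalence $X\colon\sk(\G_1)\to\sk(\G_2)$ is given by three bibundles and two equivariant maps
\[
Q\longleftarrow\wh Q\overset{j}{\longrightarrow}R .
\]
These maps lie over $Z_i\leftarrow\wh Z_i\to\wh M_i$ for $i=1,2$, and $\t^*\alpha_2=\s^*\alpha_1$ on $Q$. Thus $\sk(P):=(Q_P\leftarrow\wh Q_P\to R_P)$ is an equivalence, which depends functorially on $P$.

The map $P'\times_{M_2}P\to P'\otimes P$ respects $\lambda$ and $j$, for the same reasons as the actions do. It therefore induces a map $\sk(P')\otimes\sk(P)\to\sk(P'\otimes P)$. This is an isomorphism, like every equivariant map of principal bibundles. It is given by $p'\otimes p\mapsto p'\otimes p$, so coherence is inherited from the tensor product. Hence $\sk$ is a pseudofunctor.

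\subsection{The canonical integration}

\begin{proposition}\label{prop:canonical}
For $\G=\Sigma(M)$ we have $\Q=\Mon(Z,\ker\alpha)$, $\wh\Q=\Mon(\wh Z,\ker\alpha)$ and $\RR=\Pi_1(\wh M)$, with the natural maps between them.

If $\Phi\colon Z\to\ZZ$ is a submersion to an \'etale stack, with 1-connected (in particular nonempty) fibers and $\ker d\Phi=\ker\alpha$, then $\Phi$ identifies the stack of $\Q$ with $\ZZ$.
\end{proposition}
\begin{proof}
By \eqref{eq:split}, a source fiber of $\Sigma(M)$ over $Z$ is a bundle with contractible fibers over a source fiber of $\Q$. So $\Q$ is source 1-connected, and (F5) applies. It applies equally to $\wh\Q$, which has the same source fibers, and to $\Sigma(M)|_U$. The two maps are the natural ones by uniqueness of lifts along connected source fibers.

For the last assertion, $\Phi$ is an atlas. The groupoid $Z\times_\ZZ Z$ presents $\ZZ$ and integrates $\ker\alpha$, and its source fibers are the fibers of $\Phi$. Apply (F5) again.
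\end{proof}

\section{Reconstruction of bibundles}\label{sec:reconstruction}

Fix an equivalence $X=(Q\leftarrow\wh Q\to R)$ from $\sk(\G_1)$ to $\sk(\G_2)$. We will build a bibundle $P(X)$. The idea is the familiar one of gluing a sheaf from its restrictions to an open set and to the closed complement.

Principality has two consequences. First, $\wh Q=Q\times_{Z_1}\wh Z_1=\wh Z_2\times_{Z_2}Q$. So each $q\in Q$ determines a bijection from the sides at $\s(q)$ to those at $\t(q)$, continuously and multiplicatively. Second, $d\t$ maps $\ker d\s$ isomorphically onto $\ker\alpha_2$. So $(\t,\s)\colon Q\to Z_2\times Z_1$ is an immersion of codimension one. Since $\t^*\alpha_2=\s^*\alpha_1$, it identifies $Q$ locally with a set $C(D_2,D_1)$.

\subsection{Charts}

As a set, let
\[
P(X)=R|_{U_2\times U_1}\ \sqcup\ \{(q,\lambda):\ q\in Q,\ \lambda\colon\nu_{\s(q)}\to\nu_{\t(q)}\text{ admissible and acting on sides as }q\}.
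\]

Consider boxes $D_1,D_2$ with $C=C(D_2,D_1)$ nonempty, and a continuous section $\sigma\colon C\to Q$ of $(\t,\s)$ which matches the side $x_1>0$ with the side $x_2>0$. Every $q\in Q$ lies on such a section. The section has two lifts $\sigma^\pm\colon C\to\wh Q$. Since $C$ is connected, $j\circ\sigma^\pm$ lies in a single sheet $R_\sigma^\pm$ of $R$ over $\wh D_2^\pm\times\wh D_1^\pm$. Define $\psi_\sigma\colon A(D_2,D_1)\to P(X)$ by
\[
\psi_\sigma(p)=\begin{cases}
\text{the point of }R^\pm_\sigma\text{ over }(\t(p),\s(p))&\text{if }\pm x_1>0,\\
\big(\sigma(\t(p),\s(p)),\lambda_p\big)&\text{if }x_1=0 .
\end{cases}
\]

\begin{lemma}\label{lem:atlas}
The maps $\psi_\sigma$, together with $R|_{U_2\times U_1}$, form an atlas which makes $P(X)$ a correspondence.
\end{lemma}
\begin{proof}
Each $\psi_\sigma$ is injective. On $\{x_1\neq0\}$ it is an open embedding into $R|_{U_2\times U_1}$. Its image contains every $(q,\lambda)$ with $q$ in the open set $\sigma(C)$, so countably many charts cover.

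Suppose that $\psi_\sigma(p)=\psi_{\sigma'}(p')=(q,\lambda)$. Apply Lemma~\ref{lem:local} to the correspondence $A(D_2,D_1)$ and the boxes $D_1',D_2'$. No change of sign or translation is needed, because $p$ and $p'$ have the same $(\t,\s,\lambda)$. We obtain a local diffeomorphism $\kappa$ which preserves $(\t,\s,\lambda)$, and so $\kappa(p)=p'$.

The sections $\sigma$ and $\sigma'$ both pass through $q$, and $(\t,\s)$ is injective near $q$. Hence they agree near $(\t(q),\s(q))$. For each side $\hat z$ at $\s(q)$, the two relevant sheets both contain $j(q,\hat z)$, so they agree near that point. Therefore $\psi_\sigma=\psi_{\sigma'}\circ\kappa$ near $p$. This proves that the overlaps are open and the transition maps are smooth. The remaining conditions are local, and they hold in the model.
\end{proof}

\begin{lemma}\label{lem:recover}
For a symplectic bibundle $P$, the bijection $P\to P(\sk P)$ given by the identity on $P_U$ and by \eqref{eq:split} on $P_Z$ is a symplectomorphism.
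\end{lemma}
\begin{proof}
Let $p\in P_Z$. Choose $\sigma$ through $\varrho(p)$, and let $\kappa$ be the chart of Lemma~\ref{lem:local} for the same boxes. By continuity, $\varrho=\sigma\circ(\t,\s)$ on $P_Z$ near $p$. By \eqref{eq:j} and continuity of $j$ on $\wh P$, the points of $P_U$ near $p$ with $\pm x_1>0$ lie in $R_\sigma^\pm$. So the bijection equals $\psi_\sigma\circ\kappa$ near $p$.
\end{proof}

\subsection{The actions}

\begin{theorem}\label{thm:faithful}
Let $\G_1$ and $\G_2$ be symplectic groupoids over b-symplectic manifolds. Then $\sk$ is an equivalence from the category of symplectic $(\G_2,\G_1)$-bibundles to the category of equivalences $\sk(\G_1)\to\sk(\G_2)$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:recover} to describe $\G_1$ and $\G_2$ by the charts above. Let them act on $P(X)$ through the actions on $R$ over the open parts, and by
\[
(g,\lambda')\cdot(q,\lambda)=(gq,\lambda'\lambda),\qquad(q,\lambda)\cdot(g,\lambda')=(qg,\lambda\lambda')
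\]
over the singular loci. As actions on sets, these commute and are principal.

We check smoothness of the left action near a pair $((g,\lambda'),(q,\lambda))$. Choose sections $\sigma'$, $\sigma$, $\sigma''$ through $g$, $q$, $gq$, using one box at each of the three base points. By continuity and local injectivity of $(\t,\s)$,
\[
\sigma'(z_3,z_2)\,\sigma(z_2,z_1)=\sigma''(z_3,z_1)
\]
near these points. Since $j$ is equivariant, the product of the sheets of $\sigma'$ and $\sigma$ is the sheet of $\sigma''$. So in the three charts the action is \eqref{eq:product}, which is smooth.

The right action is treated in the same way. So are the two division maps, because division in $\wh Q$ commutes with $j$, and inversion $(a,b)\mapsto(-a,-e^{-a}b)$ is smooth in the model. The maps $\s$ and $\t$ are surjective submersions, so $P(X)$ is a bibundle. By \eqref{eq:form}, its symplectic form is multiplicative on a dense set, hence everywhere.

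An isomorphism $X\to X'$ induces an equivariant bijection $P(X)\to P(X')$ which takes charts to charts. So $X\mapsto P(X)$ is a functor. The map of Lemma~\ref{lem:recover} is natural in $P$, and it is equivariant because $\varrho$ and $\lambda$ are multiplicative.

Finally, send $q\in Q$ to the unique pair $(q,\lambda)$ with $\lambda(\pm\xi)=\pm\xi$. In each chart this identifies $Q$ with $Q_{P(X)}$, and by the choice of the sheets $R_\sigma^\pm$ it respects $j$. We obtain a natural isomorphism $X\cong\sk(P(X))$.
\end{proof}

\section{Realization of skeleta}\label{sec:realization}

The strategy is to encode a skeleton by a diagram of Poisson surfaces and open embeddings, and then to thicken the nerve of the diagram. We borrow the embedding category of an \'etale groupoid from Moerdijk \cite{Mo}, and the indexing of a nerve by increasing integers from Segal \cite{Se}.

\subsection{Thickening a category}

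For a countable category $\D$, let $N(\D)$ be the following 2-complex. Its vertices are the pairs $(d,n)$, with $d$ an object and $n\in\mathbb N$. Each morphism $d\to d'$ and each $n<n'$ give an edge from $(d,n)$ to $(d',n')$. Each composable pair and each $n<n'<n''$ give a triangle. The vertices of any one cell are distinct. We write $\tau'\le\tau$ if $\tau'$ is a face of $\tau$, allowing equality.

Local systems on $N(\D)$ are equivalent to functors from $\D$ to sets and bijections. Indeed, the edges given by identities coherently identify the sets at the vertices $(d,n)$. The triangles then show that the bijection along an edge does not depend on $n<n'$.

\begin{lemma}\label{lem:W}
There are a Hausdorff symplectic 4-manifold $W$, 1-connected open sets $W_\tau$ indexed by the cells of $N(\D)$, and a map $w\mapsto\tau(w)$ from $W$ to the set of cells, such that $w\in W_\tau$ if and only if $\tau(w)\le\tau$.
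\end{lemma}
\begin{proof}
Put $I_k=(k,k+\frac12)$, and number the edges. Take a strip $B_v=\R\times(-1,0)$ for each vertex $v$, and a band $I_k\times(-1,2)$ for the $k$-th edge. If this edge runs from $v$ to $v'$, glue $I_k\times(-1,0)$ into $B_v$ by the identity. Glue $I_k\times(1,2)$ into $B_{v'}$ by $(s,t)\mapsto(2k+\frac12-s,1-t)$. The result is a surface $B$ with an area form. For an edge $\tau$, the union $B_\tau$ of its band and its two strips is 1-connected.

Next, number the triangles. For the $k$-th triangle $\tau$, let $B_{\partial\tau}$ be the union of the sets of its three edges. Its fundamental group is generated by an embedded circle. Choose a thin annulus $V_k\subset B_{\partial\tau}$ around this circle, and an area preserving embedding $V_k\hookrightarrow\R^2$. Using these embeddings, form
\[
W=\big(B\times\R\times(-1,0)\big)\ \cup\ \bigcup_k H_k,\qquad H_k=\big(V_k\times I_k\times(-1,2)\big)\cup\big(\R^2\times I_k\times(1,2)\big).
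\]
All the gluings preserve the product symplectic forms. The graph of each gluing is closed in the product of the two pieces, so $B$ and $W$ are Hausdorff.

For a vertex or an edge, let $W_\tau=B_\tau\times\R\times(-1,0)$. For the $k$-th triangle, let $W_\tau=(B_{\partial\tau}\times\R\times(-1,0))\cup H_k$, which is 1-connected by van Kampen's theorem. Finally, let $\tau(w)$ be the vertex whose strip lies under $w$, if there is one. Failing that, let it be the edge whose band lies under $w$. Failing that, let it be the triangle with $w\in H_k$.
\end{proof}

Let $Y$ be a functor from $\D$ to Hausdorff manifolds, possibly with boundary, and open embeddings. For a cell $\tau$, let $Y(\tau)$ be the value of $Y$ at its first vertex. For $\tau'\le\tau$ there is an open embedding $Y(\tau)\to Y(\tau')$, and these embeddings are transitive. Glue the products $O_\tau=W_\tau\times Y(\tau)$ along the maps $W_{\tau'}\times Y(\tau)\to W_{\tau'}\times Y(\tau')$, and call the result $W[Y]$.

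The fiber of $W[Y]$ over $w\in W$ is $Y(\tau(w))$, and each $O_\tau$ embeds as an open set. Two points over the same $w$ lie in the common chart $O_{\tau(w)}$. Hence $W[Y]$ is a Hausdorff manifold.

Let $\El(Y)$ be the category of pairs consisting of an object $d$ and a component of $Y(d)$, with morphisms induced from $\D$.

\begin{lemma}\label{lem:vk}
If all components of all $Y(d)$ are 1-connected, then $\Pi_1(W[Y])$ is equivalent to the groupoid obtained by inverting the morphisms of $\El(Y)$.
\end{lemma}
\begin{proof}
The components of the charts $O_\tau$ are 1-connected, and they are indexed by the cells of $N(\El(Y))$. A covering space of $W[Y]$ assigns a set of sheets to each of them. For $\tau'\le\tau$, the overlap $O_\tau\cap O_{\tau'}=W_{\tau'}\times Y(\tau)$ has one component for each component of $O_\tau$. So we get a transitive system of bijections between these sets, that is, a local system on $N(\El(Y))$.

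Conversely, such a system defines a covering space: over a point above $w$, compare any two charts through $O_{\tau(w)}$. Thus covering spaces of $W[Y]$ are equivalent to functors from $\El(Y)$ to sets and bijections. This is the claim.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:realize}
Every skeleton $\ZZ\leftarrow\wh\ZZ\to\U$ is equivalent to $\sk(M)$ for some b-symplectic manifold $M$ of dimension six.
\end{theorem}
\begin{proof}
Present $\ZZ$ by an \'etale groupoid $\T\grpd T$, where $T$ is a countable disjoint union of open intervals of $\R$ and $\alpha=dy$. Trivialize the double cover as $T\times\{\pm1\}$. Regard $\U$ as a discrete groupoid. Since intervals are 1-connected, $j$ is represented by a locally constant homomorphism $\T\ltimes(T\times\{\pm1\})\to\U$.

\emph{Step 1: a category.} Let $\mathcal C$ have as objects the compact intervals $K\subset T$ with distinct rational endpoints. A morphism $K\to K'$ is a continuous section $\sigma\colon K\to\T$ of $\s$ with $\t\sigma(K)\subset K'$. Morphisms are composed using the product of $\T$. The category is countable, since a section over $K$ is determined by a finite rational subdivision and finitely many basic open sets of $\T$ on which $\s$ is injective.

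A morphism $\sigma$ acts on $K$ by a translation $y\mapsto y+c(\sigma)$, and on the double cover by a sign $\varepsilon(\sigma)$. For $\epsilon=\pm1$, the homomorphism $j$ supplies objects $j(K,\epsilon)$ of $\U$ and arrows $j(\sigma,\epsilon)\colon j(K,\epsilon)\to j(K',\varepsilon(\sigma)\epsilon)$.

Form $\D$ from the disjoint union of $\mathcal C$ and $\U$ by adding a morphism $(\epsilon,\gamma)\colon u\to K$ for each sign $\epsilon$ and each arrow $\gamma\colon u\to j(K,\epsilon)$ of $\U$. The new compositions are
\[
\sigma\circ(\epsilon,\gamma)=(\varepsilon(\sigma)\epsilon,\ j(\sigma,\epsilon)\gamma),\qquad(\epsilon,\gamma)\circ\gamma'=(\epsilon,\gamma\gamma').
\]

\emph{Step 2: a diagram of surfaces.} Choose an even smooth function $\varphi$ with $\varphi(0)=1$ and $\varphi(x)=0$ for $|x|\ge1$. Write $K^\circ$ for the interior of $K$, and define open subsets of $\R^2$ by
\[
S(K)=\{x\ne0\}\cup(\{0\}\times K^\circ),\qquad S(u)=\{x>1\}.
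\]
Let the arrows of $\U$ act by the identity, and put
\[
S(\sigma)(x,y)=\big(\varepsilon(\sigma)x,\ y+c(\sigma)\varphi(x)\big),\qquad S(\epsilon,\gamma)(x,y)=(\epsilon x,y).
\]
The conditions on $\varphi$ make $S$ a functor. All of these maps are open embeddings preserving $\frac{dx}{x}\wedge dy$. So $M=W[S]$ is a b-symplectic manifold of dimension six. Its singular locus $Z$ is glued from the sets $W_\tau\times K^\circ$, and its residue is $dy$.

\emph{Step 3: the singular part.} The projections $W_\tau\times K^\circ\to T$, with the sections $\sigma$ as transition cocycle, define a submersion $\Phi\colon Z\to\ZZ$ which preserves $\alpha$. Its fiber over $y_0\in T$ is $W[Y]$, for the diagram of discrete sets
\[
Y(K)=\{g\in\T:\ \s(g)=y_0,\ \t(g)\in K^\circ\},\qquad Y(u)=\emptyset,
\]
on which $\sigma$ acts by $g\mapsto\sigma(\t(g))g$.

The category $\El(Y)$ is cofiltered. Indeed, the objects $(K_0,1_{y_0})$ exist, and for small $K_0$ they map to any two given objects. Two parallel morphisms out of $(K,g)$ are sections which agree at $\t(g)$. They therefore agree near $\t(g)$, and are equalized by a morphism from a small $(K_0,1_{y_0})$.

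Inverting the morphisms of a cofiltered category gives a groupoid equivalent to a point. By Lemma~\ref{lem:vk}, the fibers of $\Phi$ are 1-connected. By Proposition~\ref{prop:canonical}, $\Phi$ identifies the first stack of $\sk(M)$ with $\ZZ$. The sides of $Z$ are glued by the signs $\varepsilon(\sigma)$, so $\wh Z=\Phi^*\wh\ZZ$. Hence $\Phi$ lifts to a map $\wh\Phi\colon\wh Z\to\wh\ZZ$ with the same fibers, and this identifies the second stack with $\wh\ZZ$.

\emph{Step 4: the open part.} We have $\wh M=W[\wh S]$, where $\wh S(d)$ is $S(d)$ cut along $x=0$. All components of these surfaces are contractible. The objects of $\El(\wh S)$ are the pairs $(K,\epsilon)$ and the objects $u$ of $\U$.

There is a functor $\El(\wh S)\to\U$ which is the identity on $\U$, is given by $j$ on the pairs, and sends $(\epsilon,\gamma)$ to $\gamma$. By the definition of $\D$, it is right adjoint to the inclusion of $\U$. So it becomes an equivalence when all morphisms are inverted. Used as a transition cocycle, it defines a map $\wh M\to\U$. By Lemma~\ref{lem:vk}, this map induces an equivalence $\Pi_1(\wh M)\to\U$.

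On $\wh Z$, this cocycle is the one which defines $j\circ\wh\Phi$. The resulting 2-isomorphism over $\wh Z$ is invariant under $\Mon(\wh Z,\ker\alpha)$, because the source fibers are connected and $\U$ is discrete. It therefore descends to $\wh\ZZ$ and fills the remaining square.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{thm:faithful}, the pseudofunctor $\sk$ is an equivalence on categories of morphisms. By Theorem~\ref{thm:realize}, it is essentially surjective. This gives the first statement, (a), (b) and the existence in (c).

The isotropy groups of the first stack of $\sk(M)$ are the fundamental groups of the leaves of $Z$. If $\dim M\le4$, these leaves are points or surfaces. For the product of a b-symplectic 2-sphere with a symplectic $T^4$, the groups are $\Z^4$, which is not the fundamental group of a surface. So six cannot be lowered.
\end{proof}

\section{Picard groups of complete b-symplectic manifolds}\label{sec:picard}
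\subsection{Period graphs}

\begin{definition}
The \emph{period graph} $\Gr$ of $M$ has edges $E=\pi_0(Z)$, half-edges $H=\pi_0(\wh Z)$ and vertices $V=\pi_0(\wh M)$, with the natural maps $e\colon H\to E$ and $v\colon H\to V$. For $k\in E\sqcup H\sqcup V$, let $\Gamma_k$ be the fundamental group of the corresponding component. After choosing base points and connecting paths, we decorate the graph with the homomorphisms
\[
i_h\colon\Gamma_h\to\Gamma_{e(h)},\qquad j_h\colon\Gamma_h\to\Gamma_{v(h)},\qquad\chi_e\colon\Gamma_e\to\R,\quad\chi_e(\gamma)=\int_\gamma\alpha .
\]
\end{definition}

A two-sided component of $Z$ has two half-edges, and each $i_h$ is an isomorphism. A one-sided component has a single half-edge, and $i_h$ is injective with image of index two. Apart from the characters, the next definition is a variant of the usual one for graphs of groups \cite{BJ}.

\begin{definition}
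An \emph{isomorphism} $\Theta\colon\Gr\to\Gr'$ consists of bijections $F$ on edges, half-edges and vertices which commute with $e$ and $v$, isomorphisms $\theta_k\colon\Gamma_k\to\Gamma'_{Fk}$, and elements $a_h\in\Gamma'_{Fe(h)}$ and $b_h\in\Gamma'_{Fv(h)}$. We require that
\begin{equation}\label{eq:iso}
\chi'_{Fe}\,\theta_e=\chi_e,\qquad\theta_{e(h)}\,i_h=\Ad(a_h)\,i'_{Fh}\,\theta_h,\qquad\theta_{v(h)}\,j_h=\Ad(b_h)\,j'_{Fh}\,\theta_h .
\end{equation}
To form $\Theta'\Theta$, compose the bijections and the group isomorphisms, and use the elements $\theta'_{Fe(h)}(a_h)\,a'_{Fh}$ and $\theta'_{Fv(h)}(b_h)\,b'_{Fh}$.
\end{definition}

\begin{example}[Inner automorphisms]
Let $I=\prod_k\Gamma_k$. For $g\in I$, define $\inn(g)\in\Aut(\Gr)$ by
\[
F=\mathrm{id},\qquad\theta_k=\Ad(g_k),\qquad a_h=g_{e(h)}\,i_h(g_h)^{-1},\qquad b_h=g_{v(h)}\,j_h(g_h)^{-1}.
\]
Then $\inn$ is a homomorphism with normal image, and its cokernel is denoted by $\OutAut(\Gr)$. Its kernel is the \emph{center} $C(\Gr)$. It consists of the families of central elements $g_k$ with $i_h(g_h)=g_{e(h)}$ and $j_h(g_h)=g_{v(h)}$ for all $h$. We write $\chi(g)=(\chi_e(g_e))_{e\in E}\in\R^E$.
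\end{example}

\subsection{The Picard group}

The group $\Aut(\Gr)$ acts on $\R^E$ by permuting the edges. The following theorem contains Theorem B.

\begin{theorem}\label{thm:complete}
Two complete b-symplectic manifolds are Morita equivalent if and only if their period graphs are isomorphic. If $M$ is complete, then
\[
\Pic(M)\cong\big(\R^E\rtimes\Aut(\Gr)\big)\big/\{(\chi(g),\inn(g)):g\in I\}.
\]
In particular, $\Pic(M)$ is an extension of $\OutAut(\Gr)$ by $\R^E/\chi(C(\Gr))$.
\end{theorem}
\begin{proof}
On the universal cover $\widetilde Z_e$ of a component of $Z$, write $\alpha=dy$. Then $y(\gamma z)=y(z)+\chi_e(\gamma)$. The flow of a complete vector field on which $\alpha$ equals $1$ identifies $\widetilde Z_e$ with $y^{-1}(0)\times\R$. So the fibers of $y$ are 1-connected. Apply Proposition~\ref{prop:canonical} to $Z_e\to[\R/\Gamma_e]$, and argue in the same way for $\wh Z$. We find that $\sk(M)$ is
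\[
\bigsqcup_e\,[\R/\Gamma_e]\longleftarrow\bigsqcup_h\,[\R/\Gamma_h]\longrightarrow\bigsqcup_v\,[\mathrm{pt}/\Gamma_v].
\]
The groups act on $\R$ by translations through $\chi_e$ and $\chi_{e(h)}i_h$, and the two maps are induced by $i_h$ and $j_h$.

Since $\R$ is 1-connected, every morphism $[\R/\Gamma]\to[\R/\Gamma']$ is isomorphic to one given by a homomorphism $\theta$ and a $\theta$-equivariant map $f\colon\R\to\R$. The 2-isomorphisms $(f,\theta)\Rightarrow(f',\theta')$ are the elements $g\in\Gamma'$ with $f'=g\cdot f$ and $\theta'=\Ad(g)\theta$. The same holds with a point in place of either line. The morphism preserves $dy$ exactly when $f(y)=y+c$, and equivariance then says that $\chi'\theta=\chi$. Such a morphism is an equivalence exactly when $\theta$ is an isomorphism.

Consequently, every equivalence of skeleta is isomorphic to one given by the following data: bijections $F$, isomorphisms $\theta_k$, translations $c_{Fe}$ and $c_{Fh}$, and 2-isomorphisms $a_h$ and $b_h$. The conditions on these data are \eqref{eq:iso} and
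\[
c_{Fe(h)}=c_{Fh}+\chi'_{Fe(h)}(a_h).
\]
This last equation just determines $c_{Fh}$. So the data amount to a pair $(c,\Theta)$, where $c\in\R^{E'}$ is arbitrary and $\Theta$ is an isomorphism of period graphs. Such pairs compose by the semidirect product rule. Theorem A(a) now gives the first assertion.

An isomorphism between two such equivalences is an element $g\in I'$. It replaces $\theta_k$ by $\Ad(g_{Fk})\theta_k$ and $c$ by $c+\chi'(g)$. Compatibility with the fillings says that it replaces $a_h$ and $b_h$ by
\[
g_{Fe(h)}\,a_h\,i'_{Fh}(g_{Fh})^{-1}\qquad\text{and}\qquad g_{Fv(h)}\,b_h\,j'_{Fh}(g_{Fh})^{-1}.
\]
In other words, it multiplies $(c,\Theta)$ on the left by $(\chi'(g),\inn(g))$. Theorem A(b) gives the formula for $\Pic(M)$.

Finally, every class which maps trivially to $\OutAut(\Gr)$ has a representative $(c,1)$. This class is trivial exactly when $c=\chi(g)$ for some $g\in C(\Gr)$.
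\end{proof}

\section{Applications and examples}\label{sec:examples}
\subsection{Structures which are not stable}

\begin{example}[Irrational periods]
Let $\alpha$ and $\beta$ be constant forms on $T^3$, of degrees one and two, with $\alpha\wedge\beta\ne0$. Equip $M=S^1\times T^3$ with
\[
\omega=\frac{d\theta}{\sin\theta}\wedge\alpha+\beta .
\]
The graph is a cycle of length two. All its groups are $\Z^3$, all its maps are identities, and the characters are $\chi$ and $-\chi$, where $\chi$ is the period homomorphism of $\alpha$.

Let $\Lambda=\chi(\Z^3)\subset\R$. Two surjections $\Z^3\to\Lambda$ differ by an automorphism of $\Z^3$. So two of these manifolds are Morita equivalent if and only if they have the same subgroup $\Lambda$. The center is the diagonal copy of $\Z^3$, and
\[
\R^E/\chi(C(\Gr))=\R^2/\{(r,-r):r\in\Lambda\}\cong\R\times(\R/\Lambda).
\]
If $\Lambda$ has rank at least two, it is dense in $\R$. In that case $M$ is not Morita equivalent to any stable structure, since stable structures have cyclic period groups.
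\end{example}

\begin{example}[The projective plane]
The form $\frac{dz}{z}\wedge d\phi$ on the round sphere descends to $\R P^2$. The singular locus is a one-sided circle, with period $\rho$ say. We have $\Gamma_e=\Z$, $\Gamma_h=2\Z$ and $\Gamma_v=1$. An automorphism of $\Gr$ is just an element $a_h\in\Z$, and all of these are inner. The center is $2\Z$. Hence $\Pic(\R P^2)\cong\R/2\rho\Z$.
\end{example}

\begin{example}[Strips]
Consider $\frac{dx}{x}\wedge dy$ on $\R\times(0,\ell)$, with $\ell$ finite. Here $\ZZ$ is the interval $(0,\ell)$, the double cover is trivial, and $\U$ consists of two points. By Theorem A, $\ell$ is a Morita invariant and the Picard group is $\Z/2$. The whole plane has the same period graph, but its Picard group is $\R\times\Z/2$. So completeness cannot be dropped from Theorem B.
\end{example}

\subsection{Compact manifolds}

A compact manifold has a finite period graph with finitely presented groups. These conditions are not sufficient for a compact realization. The following argument with Stokes' theorem is of the same kind as the one in \cite{MO}.

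\begin{proposition}
Let $M$ be compact, let $v$ be a vertex, and let $u\colon\Gamma_v\to\R$ be a homomorphism. Suppose that $u\,j_h=c_h\,\chi_{e(h)}\,i_h$, with $c_h\ge0$, for every half-edge $h$ at $v$. Then all $c_h$ vanish.
\end{proposition}
\begin{proof}
Represent $u$ by a closed 1-form on the component $\wh M_v$, and orient this component by $\omega^n$. On a collar with coordinate $r\geq0$, write $\omega=\frac{dr}{r}\wedge\alpha+\beta$, with $\beta$ smooth and closed. Then $\alpha\wedge\beta^{n-1}$ is a volume form on the boundary, and $dr\wedge\alpha\wedge\beta^{n-1}$ is positive along every boundary component. Apply Stokes' theorem to $u\wedge\omega^{n-1}$ on the complement of $\{r<\delta\}$, and let $\delta\to0$. We obtain
\[
0=\sum_h\int_{\wh Z_h}u\wedge\beta^{n-1}=\sum_hc_h\int_{\wh Z_h}\alpha\wedge\beta^{n-1}.
\]
The integrals on the right are nonzero and all have the same sign.
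\end{proof}

For example, the affine cylinder $\big(\R\times S^1,\frac{dx}{x}\wedge d\theta\big)$ has compact singular locus, and all of its groups are $\Z$. Taking $u$ to be its period homomorphism shows that it is not Morita equivalent to a compact b-symplectic manifold of any dimension. Theorem B classifies the compact manifolds among themselves, but we leave open the exact description of their period graphs.

\end{document}
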